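# A short proof of the Archimedean limit of random sorting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne proved that all trajectories in a uniformly random sorting network are close to sine curves, and that the network is close to a great circle. We give a short proof of his theorems at full strength. The new step is a rearrangement argument that determines the law of the local particle speed by counting level crossings. Wirtinger's inequality then forces sine curves.

## 1. Introduction

A *sorting network* on $n$ particles is a sequence of $N=\binom n2$ swaps of neighbours that reverses their order. Let $\sigma(i,k)$ be the position of particle $i$ after $k$ swaps of a uniformly random sorting network. Extend it to all $k\in\mathbb Z$ by $\sigma(i,k+N)=n+1-\sigma(i,k)$. The *trajectory* $y_i=y_i^n$ is defined by linear interpolation of
$$y_i(k/N)=\frac{2\sigma(i,k)-n-1}{n-1}.$$
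It belongs to the space $\mathcal C$ of continuous $f:\mathbb R\to[-1,1]$ with $f(t+1)=-f(t)$, equipped with the uniform norm $\|\cdot\|$.

For $z\in\mathbb R^2$ put
$$g_z(t)=z_1\cos\pi t+z_2\sin\pi t,\qquad \mathcal S=\{g_z:|z|\le1\}.$$
The *Archimedean measure* $\mathfrak{Arch}$ is the projection of the uniform probability measure on the unit sphere of $\mathbb R^3$ to the unit disc. By Archimedes' theorem, its projection to every line through the origin is uniform on $[-1,1]$.

**Theorem** (Dauvergne [D]). *As $n\to\infty$, the following limits hold in probability.*

*(a) The empirical measure $\nu_n=\frac1n\sum_i\delta_{y_i}$ converges weakly to the law of $g_Z$, where $Z\sim\mathfrak{Arch}$.*

*(b) The Hausdorff distance between $\{y_1,\dots,y_n\}$ and $\mathcal S$ tends to $0$. In particular, there are random $A_i^n\in[0,1]$ and $\Theta_i^n\in[0,2\pi]$ with*
$$\max_i\,\sup_t\,|y_i(t)-A_i^n\sin(\pi t+\Theta_i^n)|\to0 .$$

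*(c) Let $\mathbb S^{n-2}\subset\mathbb R^n$ be the $(n-2)$-sphere containing all permutations of $(1,\dots,n)$. There is a random great half-circle $C_n:[0,1]\to\mathbb S^{n-2}$, traversed at constant speed from $(1,\dots,n)$ to $(n,\dots,1)$, with*
$$\frac1n\max_i\sup_{t\in[0,1]}|\sigma(i,\lfloor Nt\rfloor)-C_n(t)_i|\to0 .$$

Parts (b) and (c) give Theorems 1 and 4 of [D]. Theorem 7 of [D] is Proposition 4 below, and Theorems 2, 3, 5 and 6 are deduced at the end of Section 6.

### Previous work

The sine curve, permutation matrix and great circle limits were conjectured by Angel, Holroyd, Romik and Virág [AHRV], who proved the octagon bound stated below. A local limit was constructed by Angel, Dauvergne, Holroyd and Virág [ADHV], and independently by Gorin and Rahman [GR]. Dauvergne and Virág [DV] showed that local speeds exist and lie in $[-\pi,\pi]$, computed local crossing rates, and proved that limiting trajectories are Lipschitz.

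Brenier [Br] and Rahman, Virág and Vizer [RVV] showed that $g_Z$ uniquely minimizes energy among processes $Y$ with uniform marginals and $Y(1)=-Y(0)$. In [RVV], part (a) is reduced to an upper bound on the energy, which is left open there.

The only proof of the theorem that I know is that of [D], which is also the reference given in the recent survey [BFW]. Starting from [AHRV], [ADHV] and [DV], it introduces a flux functional on paths and classifies its minimizers. It then finds the laws of the derivative and the amplitude of a limiting trajectory, derives an integral equation for the speed law, and proves that this equation has a unique solution.

### What is new

The theorem is Dauvergne's, and the contribution here is the proof. Its central step is Lemma 3. Trajectories of large amplitude must cross every lower level, so they must spend a certain amount of time there. This gives a family of lower bounds on the speed law, and counting swaps shows that all of them are equalities. The speed law is thereby identified, and the sharp energy bound follows.

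This argument replaces Sections 3–7 of [D] and all use of [DV]. It needs no flux functional, classification of minimizers, Lipschitz estimate or integral transform. Lemma 6 replaces the quantitative estimates of [D, Section 8].

Apart from textbook facts, we use only the two earlier results stated in Section 2. Both are also inputs to [D]. No result of [D] or [DV] is assumed.

Several ideas are borrowed. Lemma 1 is a weak form of results of [DV], and its first two steps follow their argument. Comparing amplitudes with speeds through level crossings is an idea from [D]. So are the use of uniform marginals to obtain (a), and the principle that typical trajectories confine all the others. Proposition 5 uses the energy principle of [Br, RVV].

## 2. The two inputs

Let the $k$th swap exchange positions $\kappa_k$ and $\kappa_k+1$, so that $\kappa_{k+N}=n-\kappa_k$. Every pair of particles swaps exactly once in any $N$ consecutive steps. Hence the shift $(\kappa_k)\mapsto(\kappa_{k+1})$ permutes the sorting networks, and $(\kappa_k)$ is stationary, as observed in [AHRV]. The reflection $(\kappa_k)\mapsto(n-\kappa_k)$ also preserves its law.

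Throughout, we write
$$r(x)=\sqrt{1-x^2},\qquad \omega(t)=2\sqrt{t(2-t)} .$$
On $[0,1]$ the function $\omega$ increases strictly from $0$ to $2$.

**Input A: the octagon bound** [AHRV, Theorem 4]. *For every $\varepsilon>0$, with probability tending to $1$, we have $|y_i(t)-y_i(0)|\le\omega(t)+\varepsilon$ for all $i$ and all $t\in[0,1]$.*

**Input B: the local limit** [ADHV, Theorem 1 and Proposition 7.10]. *There is a random system of particles, one at each site of $\mathbb Z$, that move by swapping with neighbours and have the following properties. Here $U(j,\cdot)$ is the càdlàg path of the particle started at $j$.*

- **(B1)** *If $i_n/n\to(1+x)/2$ with $|x|<1$, then $t\mapsto\sigma(i_n,\lfloor nt\rfloor)-i_n$ converges in law, in the Skorokhod topology, to $t\mapsto U(0,r(x)t)$.*
- **(B2)** *$U$ is stationary and mixing under the shift $U(j,t)\mapsto U(j+1,t)-1$. For each $s\geq0$, the evolution after time $s$, with particles relabelled by their positions at time $s$, has the law of $U$.*
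- **(B3)** *The expected number of swaps across a given edge during $[0,t]$ is $4t/\pi$.*

Input A extends to all starting times. There are $\varepsilon_n\to0$ such that, with probability tending to $1$,
$$|y_i(t)-y_i(s)|\le\omega(t-s)+\varepsilon_n\qquad\text{for all $i$ and all }0\le t-s\le1. \tag{1}$$
To see this, use stationarity to apply Input A at each of the starting times $\lfloor jN/m\rfloor/N$, $0\le j\le m$. Between consecutive starting times, each $y_i$ then oscillates by at most $2\omega(2/m)+2\varepsilon$. At this cost, any $s\in[0,1]$ can be moved to the next starting time, or to $t$ if that comes first. Since $m$ and $\varepsilon$ are arbitrary, (1) follows.

There are finitely many networks of each size. So, by Arzelà–Ascoli, the trajectories of all networks satisfying (1) lie in one compact set $K\subset\mathcal C$.

Let $I$ be an independent uniform element of $\{1,\dots,n\}$, and put $Y_n=y_I$. The sequence $(Y_n)$ is tight. **Fix a subsequential limit in law $Y$.** At each time the numbers $y_i(t)$ are, up to order and an error $O(1/n)$, evenly spaced in $[-1,1]$. Thus $Y(t)$ is uniform on $[-1,1]$ for every $t$.

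## 3. Local speeds and macroscopic velocities

Let $Q(t)$ be the number of jumps of $U(0,\cdot)$ during $[0,t]$.

**Lemma 1.** *We have $\mathbb EQ(t)=8t/\pi$. As $t\to\infty$, the ratio $U(0,t)/t$ converges in $L^1$ to a symmetric random variable $V$. If $V'$ is an independent copy of $V$, then*
$$\mathbb E|V-V'|\le 8/\pi. \tag{2}$$

*Proof.* *Jumps.* The expected number of jumps of particle $0$ across $\{j,j+1\}$ equals that of particle $-j$ across $\{0,1\}$. Sum over $j$. Each swap moves two particles, so (B3) gives $\mathbb EQ(t)=8t/\pi$. In particular, there is almost surely no jump at a given time.

*Speeds.* By (B2), for every measurable set $\Gamma$ of paths,
$$\mathbb P\big(U(0,s+\cdot)-U(0,s)\in\Gamma\big)=\sum_j\mathbb P\big(U(-j,s)=0,\ U(-j,s+\cdot)\in\Gamma\big)=\mathbb P\big(U(0,\cdot)\in\Gamma\big).$$
So $U(0,\cdot)$ has stationary increments, and $\mathbb E|U(0,t)|\le8t/\pi$. The ergodic theorem gives the $L^1$ limit $V$. It is symmetric by reflection invariance and (B1) with $x=0$.

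*The inequality.* By time $t$, particle $0$ has swapped with every particle whose order relative to it has changed. Shift invariance therefore gives
$$\frac8\pi\ \ge\ \frac2t\sum_{j\ge1}\mathbb P\big(U(0,t)>U(j,t)\big)=2\int_0^\infty\mathbb P\big(U(0,t)>U(\lceil at\rceil,t)\big)\,da .$$
Let $V_j$ be the speed of particle $j$. By mixing, $(V_0,V_j)$ converges in law to $(V,V')$ as $j\to\infty$. For fixed $a>0$, the variable $(U(0,t)-U(\lceil at\rceil,t))/t$ differs from $V_0-V_{\lceil at\rceil}-a$ by $o(1)$ in $L^1$. It thus converges in law to $V-V'-a$, and the integrand has lower limit at least $\mathbb P(V-V'>a)$. By Fatou's lemma,
$$8/\pi\ge2\,\mathbb E(V-V')^+=\mathbb E|V-V'|.\qquad\blacksquare$$

The next lemma says that the macroscopic velocity is an average of local speeds. Let $T$ be uniform on $[0,1]$ and independent of $Y$, of the network and of $I$.

**Lemma 2.** *The path $Y$ is almost surely absolutely continuous. The pair $(Y,T)$ can be coupled with a copy of $V$ that is independent of $Y(T)$, in such a way that*
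$$Y'(T)=r(Y(T))\;\mathbb E[V\mid Y,T]. \tag{3}$$

*Proof.* Let $\bar Y_n(t)=Y_n(\lfloor Nt\rfloor/N)$, so that $\|\bar Y_n-Y_n\|\le2/(n-1)$. For an integer $m\ge1$, put $\delta=mn/N$ and
$$W_{n,m}=\frac{\bar Y_n(T+\delta)-\bar Y_n(T)}{\delta}.$$
At any fixed step, the position of particle $I$ is uniform and independent of the network. So stationarity gives
$$\big(\bar Y_n(T),\,W_{n,m}\big)\overset d=\Big(y_I(0),\ \frac{\sigma(I,mn)-I}{m}\Big). \tag{4}$$

*Step 1: the limit of (4).* Write $I=\lceil n(1+X_0)/2\rceil$, where $X_0$ is uniform on $(-1,1)$ and independent of the network and of $U$. Fix $m$, condition on $X_0$ and apply (B1). The pair (4) converges in law to
$$\big(X_0,\ U(0,r(X_0)m)/m\big). \tag{5}$$
Likewise, the number $Q_{n,m}$ of jumps of particle $I$ in the first $mn$ steps converges in law to $Q(r(X_0)m)$. Each step moves two of the $n$ particles, and $\mathbb E\,r(X_0)=\pi/4$. Hence
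$$\mathbb EQ_{n,m}=2m=\mathbb E\,Q(r(X_0)m).$$
Nonnegative variables that converge in law, and whose means converge to the finite mean of the limit, are uniformly integrable. Since $|\sigma(I,mn)-I|\le Q_{n,m}$, the sequence $(W_{n,m})_n$ is uniformly integrable.

Convergence in law together with uniform integrability is equivalent to convergence in the Wasserstein-$1$ metric. So (4) converges to (5) in this metric. As $m\to\infty$, Lemma 1 and dominated convergence show that (5) converges in $L^1$ to $(X_0,r(X_0)V)$.

We can therefore let $m=m_n\to\infty$ so slowly that $\delta=\delta_n\to0$, the variables $W_n=W_{n,m_n}$ are uniformly integrable, and $(\bar Y_n(T),W_n)$ converges in law to $(X_0,r(X_0)V)$.

Along a further subsequence, $(Y_n,T,W_n)$ converges in law to a triple $(Y,T,W)$. Then $(Y(T),W)$ has the law of $(X_0,r(X_0)V)$. Thus $W/r(Y(T))$ is a copy of $V$ independent of $Y(T)$. It remains to prove that $Y'(T)=\mathbb E[W\mid Y,T]$.

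*Step 2: integration.* For bounded continuous $F:\mathcal C\to\mathbb R$ and $t\in[0,1]$, integrating over $T$ gives
$$\mathbb E\big[F(Y_n)\mathbf 1_{T\le t}W_n\big]=\mathbb E\Big[F(Y_n)\Big(\frac1{\delta_n}\int_t^{t+\delta_n}\bar Y_n-\frac1{\delta_n}\int_0^{\delta_n}\bar Y_n\Big)\Big].$$
Pass to the limit, using uniform integrability on the left and (1) on the right:
$$\mathbb E\big[F(Y)\mathbf 1_{T\le t}W\big]=\mathbb E\big[F(Y)\,(Y(t)-Y(0))\big].$$
Write $\mathbb E[W\mid Y,T]=w(Y,T)$. Since $F$ is arbitrary, almost surely
$$Y(t)-Y(0)=\int_0^tw(Y,s)\,ds$$
for all rational $t\in[0,1]$. By continuity this holds for all $t\in[0,1]$. $\blacksquare$

## 4. The speed law

Let $q$ be the nonincreasing function on $(0,1)$ that has the law of $|V|$ under Lebesgue measure. Put
$$L(v)=\frac12\int_0^vq,\qquad 0\le v\le1.$$
This function is continuous and nondecreasing. We need two facts about it.

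First, if $\xi\in[0,1]$ is any random variable coupled with $V$, then
$$\mathbb E\big[\xi|V|\big]\le2L(\mathbb E\xi). \tag{6}$$
This is the classical bathtub principle. It is trivial if $\mathbb E\xi\in\{0,1\}$. Otherwise, take expectations in $\xi|V|\le(|V|-c)^++c\,\xi$ with $c=q(\mathbb E\xi)$.

Second, the identity $|a-b|+|a+b|=2\max(|a|,|b|)$ and the symmetry of $V$ give
$$\mathbb E|V-V'|=\mathbb E\max(|V|,|V'|)=2\int_0^1(1-v)q(v)\,dv=4\int_0^1L .$$
So (2) says that
$$\int_0^1L\le\frac2\pi. \tag{7}$$

The following lemma is the heart of the proof.

**Lemma 3.** *For every $p\in(0,1)$, the set $\{(x,v)\in[0,1]^2: r(x)L(v)<p\}$ has area at most $p$.*

*Proof.* We select the fraction $p$ of paths with the largest amplitudes. Precisely, choose $a,\theta\in[0,1]$ so that
$$\xi=\mathbf 1_{\|Y\|>a}+\theta\,\mathbf 1_{\|Y\|=a}$$
has mean $p$. Work in the coupling of Lemma 2. The variable $X=|Y(T)|$ is uniform on $[0,1]$ and independent of $V$. Let
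$$u(x)=\mathbb E[\xi\mid X=x]$$
be the share of level $x$ occupied by the selected paths. Then $\int_0^1u=p$. It suffices to show that the set in the lemma lies below the graph of $u$, up to a null set.

If $X>a$, then $\|Y\|>a$. So $u(x)=1$ for almost every $x>a$, and there is nothing to prove at these levels.

Now let $J\subset[0,a]$ be an interval. The function $|Y|$ has period $1$. It takes the value $\|Y\|$, and also the value $0$ because $Y(1)=-Y(0)$. So whenever $\xi>0$, it traverses $J$ at least once upwards and once downwards per period:
$$\int_0^1\mathbf 1_{|Y(t)|\in J}\,|Y'(t)|\,dt\ge2|J| .$$
Multiply by $\xi$ and take expectations to get the first inequality in
$$2p|J|\ \le\ \mathbb E\big[\xi\,\mathbf 1_{X\in J}\,|Y'(T)|\big]\ \le\ \mathbb E\big[\xi\,\mathbf 1_{X\in J}\,r(X)|V|\big]\ \le\ 2\int_Jr(x)L(u(x))\,dx .$$
The second inequality follows from (3), since $\xi$ and $X$ are functions of $(Y,T)$. The third is (6), applied conditionally on $X$.

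As $J$ is arbitrary, $r(x)L(u(x))\ge p$ for almost every $x<a$. For such $x$, the inequality $r(x)L(v)<p$ forces $v<u(x)$, because $L$ is nondecreasing. $\blacksquare$

**Proposition 4.** *The speed $V$ has the arcsine density $1/(\pi\sqrt{\pi^2-v^2})$ on $(-\pi,\pi)$. In particular, $\mathbb EV^2=\pi^2/2$.*

*Proof.* Regard $H(x,v)=r(x)L(v)$ as a random variable on the unit square. By (7) and Lemma 3,
$$\frac12=\frac\pi4\cdot\frac2\pi\ \ge\ \iint H=\int_0^\infty\operatorname{area}\{H\ge p\}\,dp\ \ge\ \int_0^1(1-p)\,dp=\frac12 .$$
Equality holds throughout. So $\operatorname{area}\{H\ge p\}=(1-p)^+$ for almost every $p>0$, and $H$ is uniform on $[0,1]$.

The function $r(x)\sin(\pi v/2)$ is also uniform on $[0,1]$. Indeed, by Archimedes' theorem the point
$$\big(x,\ r(x)\cos(\pi v/2),\ r(x)\sin(\pi v/2)\big)$$
is uniform on an octant of the sphere, so its third coordinate has the same law as its first.

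Equate the $k$th moments of these two functions and cancel the factor $\int_0^1r^k$:
$$\int_0^1L(v)^k\,dv=\int_0^1\sin^k(\pi v/2)\,dv\qquad(k=1,2,\dots).$$
The bounded functions $L(v)$ and $\sin(\pi v/2)$ therefore have the same law. Both are continuous and nondecreasing, so they are equal. Hence $q(v)=\pi\cos(\pi v/2)$, and the symmetry of $V$ completes the proof. $\blacksquare$

## 5. A typical trajectory is a sine curve

**Proposition 5.** *Almost surely, $Y\in\mathcal S$.*

*Proof.* Use (3), Jensen's inequality, the independence of $V$ and $Y(T)$, and Proposition 4:
$$\mathbb E\int_0^1Y'(t)^2\,dt\ \le\ \mathbb E\big[1-Y(T)^2\big]\;\mathbb EV^2=\frac23\cdot\frac{\pi^2}2=\pi^2\,\mathbb E\int_0^1Y(t)^2\,dt .$$
Since $Y(t+1)=-Y(t)$, the Fourier series $Y(t)=\sum_k c_ke^{\mathrm i\pi kt}$ contains only odd $k$. By Parseval's identity,
$$\int_0^1\big(Y'^2-\pi^2Y^2\big)=\pi^2\sum_{k\text{ odd}}(k^2-1)|c_k|^2 .$$
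The right side is nonnegative, and its mean is at most $0$. So almost surely $c_k=0$ for all $k\ne\pm1$. Thus $Y=g_z$ for some $z$, and $|z|=\|Y\|\le1$. $\blacksquare$

## 6. Every trajectory is a sine curve

**Lemma 6.** *Suppose that $f\in\mathcal C$ has the following two properties.*

1. *There are no $g\in\mathcal S$ and times $t_1<t_2<t_3<t_1+1$ at which $f-g$ has strictly alternating signs.*
2. *$|f(t)-f(s)|<2$ whenever $|t-s|<1$.*

*Then $f\in\mathcal S$.*

*Proof.* The hypotheses and the conclusion are invariant under time shifts, time reversal and $f\mapsto-f$. Since $f$ has a zero, we may assume $f(0)=0$. Put $h(t)=f(t)/\sin\pi t$ for $0<t<1$.

Suppose that for some $c\in(-1,1)$ the function $h-c$ has strictly opposite signs at times $t_2<t_3$. Take $g=g_{(\eta,c)}\in\mathcal S$, where $\eta\neq0$ is small and has the sign of $h(t_2)-c$. Then $f-g$ alternates in sign at $0,t_2,t_3$, contrary to property 1.

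So the range of $h$ is an interval whose interior misses $(-1,1)$. If it is a single point of $(-1,1)$, we are done. Otherwise $h\ge1$ everywhere or $h\le-1$ everywhere, and we may assume the former. Then $f(t)\ge\sin\pi t$ on $[0,1]$, so $f(1/2)=1$ and $f(-1/2)=-1$.

Suppose that $f(s)>\sin\pi s$ for some $s\in(0,1)$. Then $s\neq1/2$, and after replacing $f(t)$ by $f(1-t)$ if necessary, $s<1/2$. Take $g(t)=\sin\pi(t+\eta)$ with small $\eta>0$. Then
$$f(0)<g(0),\qquad f(s)>g(s),\qquad f(\tfrac12-\eta)<1=g(\tfrac12-\eta).$$
The last inequality follows from property 2 and $f(-1/2)=-1$. This contradicts property 1. Hence $f(t)=\sin\pi t$. $\blacksquare$

### Proof of the theorem

The sequence $(Y_n)$ is tight, and Proposition 5 applies to each of its subsequential limits. Hence $\mathbb E\operatorname{dist}(Y_n,\mathcal S)\to0$. By Markov's inequality, there are $\varepsilon_n'\to0$ such that, with probability tending to $1$, the network satisfies both (1) and
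$$\frac1n\sum_i\operatorname{dist}(y_i,\mathcal S)\le\varepsilon_n'. \tag{8}$$
It therefore suffices to prove (a)–(c) for every *deterministic* sequence of networks that satisfy (1) and (8) and whose sizes tend to infinity. Fix such a sequence. All its trajectories lie in the compact set $K$.

**(a)** The measures $\nu_n$ are tight. By (8), each subsequential limit is the law of $g_Z$ for some random point $Z$ of the unit disc. For each $t$, the projection $g_Z(t)=\langle Z,(\cos\pi t,\sin\pi t)\rangle$ is uniform on $[-1,1]$, because the positions $y_i(t)$ are asymptotically evenly spaced. By the Cramér–Wold theorem, $Z\sim\mathfrak{Arch}$.

**(b)** The support of the limit in (a) is the whole compact set $\mathcal S$. Therefore
$$\sup_{g\in\mathcal S}\min_i\|y_i-g\|\to0. \tag{9}$$
By compactness of $K$, it remains to show that every subsequential limit $f$ of trajectories $y^n_{i_n}$ belongs to $\mathcal S$. We check the hypotheses of Lemma 6.

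Property 2 follows from (1), since $\omega(t)<2$ for $t<1$. Suppose that property 1 fails for some $g\in\mathcal S$. By (9), $g$ is a limit of trajectories $y^n_{j_n}$. For large $n$ in the subsequence, $y^n_{i_n}-y^n_{j_n}$ then changes sign twice in an interval of length less than $1$. This is impossible, because successive crossings of two trajectories are exactly one time unit apart.

**(c)** Let $\mathbf a=(y_i(0))_i$ and $\mathbf b=(y_i(1/2))_i$. Since $z=(g_z(0),g_z(1/2))$, part (b) gives
$$\max_i\sup_t|y_i(t)-a_i\cos\pi t-b_i\sin\pi t|\to0. \tag{10}$$
Both vectors have coordinates in $[-1,1]$ that sum to $0$. By (a),
$$|\mathbf a|^2/n\to\tfrac13,\qquad|\mathbf b|^2/n\to\tfrac13,\qquad\langle\mathbf a,\mathbf b\rangle/n\to0 .$$
Gram–Schmidt therefore produces a vector $\tilde{\mathbf b}=\alpha_n\mathbf b+\beta_n\mathbf a$, orthogonal to $\mathbf a$ and of the same length as $\mathbf a$, with $\alpha_n\to1$ and $\beta_n\to0$. In particular, $\max_i|\tilde b_i-b_i|\to0$. The curve
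$$C_n(t)=\frac{n+1}2(1,\dots,1)+\frac{n-1}2\big(\mathbf a\cos\pi t+\tilde{\mathbf b}\sin\pi t\big)$$
is a constant-speed great half-circle of $\mathbb S^{n-2}$ from $(1,\dots,n)$ to $(n,\dots,1)$. Finally, $\sigma(i,\lfloor Nt\rfloor)$ is within $1$ of $\frac{n+1}2+\frac{n-1}2y_i(t)$, so (10) gives (c). $\blacksquare$

### The remaining theorems of [D]

The rescaled trajectories in [D] differ from ours by $O(1/n)$, uniformly.

* **Permutation matrices (Theorem 2).** Apply the Lipschitz map $f\mapsto(f(0),f(t))$ to (a) and (b). The rescaled permutation matrix at time $t$ converges weakly to the law of $(Z_1,\,Z_1\cos\pi t+Z_2\sin\pi t)$. Its support converges to the support of that law in Hausdorff distance. Both limits hold in probability.

* **Localization (Theorem 3).** We have $e^{\mathrm i\pi t}\big(g_z(t)+\mathrm i\,g_z(t+\frac12)\big)=z_1+\mathrm iz_2$ for all $t$. So by (b), the largest diameter of the paths $t\mapsto e^{\mathrm i\pi t}\big(y_j(t)+\mathrm i\,y_j(t+\frac12)\big)$ tends to $0$ in probability.

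* **A random trajectory (Theorem 5).** Taking expectations in (a) shows that $Y_n$ converges in law to $g_Z$.

* **Subnetworks (Theorem 6).** Fix $m$. By (a), the trajectories of $m$ distinct uniformly chosen particles converge jointly in law to $g_{Z^1},\dots,g_{Z^m}$, where the $Z^j$ are independent with law $\mathfrak{Arch}$. Almost surely, each pair of these curves crosses once in $[0,1]$, transversally, and the crossing times are distinct points of $(0,1)$. So the initial order and the order of the crossings converge in law. The limit is the geometric sorting network of $Z^1,\dots,Z^m$.
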